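# Second-order asymptotics of cross-validation for trigonometric density estimators: Brownian approximation, Chernoff limit and exact regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard (2021) showed that, near the optimal model, the hold-out and incomplete $V$-fold criteria are close to a drift plus a time-changed Brownian motion. He conjectured the same for general cross-validation. We prove such an approximation, with an explicit error bound, for every continuous density and every splitting scheme whose training fraction is bounded below. For densities with finitely many algebraic singularities, we then show that the selected dimension has a Chernoff limit law, and we compute the second-order term of the risk with its exact constant. This gives the optimal hold-out split and the number of folds needed to match leave-one-out. It also shows that leave-one-out is not always second-order optimal: if the density vanishes at its leading singularities, bias-corrected 5-fold cross-validation is optimal among the criteria considered and is strictly better.

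## 1. Setting and previous results

Let $X_1,\dots,X_n$ be i.i.d. with a continuous density $s$ on $\mathbb R/\mathbb Z$. We use $\psi_0=1$ and one of two bases:

* $D=1$: $s$ is even and $\psi_j=\sqrt2\cos 2\pi jx$;
* $D=2$: $\psi_{2f-1}=\sqrt2\cos 2\pi fx$ and $\psi_{2f}=\sqrt2\sin2\pi fx$.

In both cases $\psi_j$ has frequency $\lceil j/D\rceil$. Let $\theta_j=\int s\psi_j$, and let $\|\cdot\|$ be the $L^2$ norm. The projection estimator is $\hat s_k=\sum_{j\le k}\big(n^{-1}\sum_i\psi_j(X_i)\big)\psi_j$.

For a training set $T$ of size $m=n-p$, let $\hat s_k^T$ be the same estimator computed on $T$. The hold-out criterion is
$$\|\hat s_k^T\|^2-\frac2p\sum_{i\notin T}\hat s_k^T(X_i).$$
A cross-validation (CV) criterion averages it over a family of training sets of size $m$.

The best local result I know of is due to Maillard [12, Theorem 1 and its corollary]. He assumes $n^{2/3+\delta}\le p\le n^{1-\delta}$ and the following condition, in which all constants are positive.

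> **(M)** $D=1$, the sequence $\theta_j^2$ is non-increasing, $c_2k^{-\delta_2}\le\sum_{j>k}\theta_j^2\le c_1k^{-2-\delta_1}$, and $\theta^2_{k+k^{\delta_3}}\ge c_3\theta^2_{k-k^{\delta_3}}$.

He proves that, on a window around the optimal $k$, the rescaled hold-out criterion is within $O(n^{-u})$ of a convex function plus a time-changed Brownian motion, for some $u>0$. The Brownian motion is independent of the training sample. Averaging gives the result for $V$ disjoint validation sets ("incomplete $V$-fold"). If $V\to\infty$, the Brownian term vanishes at his scale. The fluctuations of ordinary $V$-fold CV, leave-$p$-out and leave-one-out are therefore not described. He conjectures an extension to general CV [12, §6.3] and to the full trigonometric basis [12, §2].

For the usual schemes, Celisse [5] and Arlot and Lerasle [2] prove first-order oracle inequalities; see also [1]. Arlot and Lerasle also compute the variances of increments of the criteria, finding a factor $1+4/(V-1)$, and relate them to selection performance by a heuristic argument. For kernel bandwidths, Hall and Marron [9] obtain a normal limit for the leave-one-out choice, using differentiability in the bandwidth.

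Theorem 1 below proves both extensions conjectured in [12]. Theorem 3 passes from the criterion to the selected model and its risk. To my knowledge, neither the limit law nor the exact regret was known for these procedures.

## 2. Results

### Admissible criteria

Write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms, and $\|\cdot\|_F$ for the Frobenius norm. For a deterministic symmetric $n\times n$ matrix $A$, put
$$\operatorname{crit}(k)=\sum_{j=1}^k\sum_{i,l}A_{il}\psi_j(X_i)\psi_j(X_l),\qquad F(k)=\sum_{j=1}^k(\operatorname{tr}A-\theta_j^2).$$
Fix $K\ge1$. Call $A$ *admissible* if $w=-A\mathbf 1$ is a probability vector and
$$|A_{il}|\le \frac Kn\Big(w_i+w_l+\frac1n\Big).$$
Set $q=1/|w|^2$, the *effective validation size*, and $\omega=\max_iw_i$. Then $1/n\le1/q\le\omega\le q^{-1/2}$.

Every CV criterion has this form, up to an additive constant. With $t=\mathbf 1_T/m$ and $v=\mathbf 1_{T^c}/p$,
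$$A=\operatorname{avg}_T\,(tt^\top-tv^\top-vt^\top),\qquad w=\operatorname{avg}_Tv,\qquad\operatorname{tr}A=1/m. \tag{1}$$
This matrix is admissible as soon as $K\ge(n/m)^2$. Monte Carlo CV is covered by conditioning on the splits.

Burman's bias-corrected $V$-fold criterion [3] equals $-\|\hat s_k\|^2+\frac{2(V-1)}V\sum_T\|\hat s_k^T-\hat s_k\|^2$, by [2, Lemma 1]. Here and below, folds have equal size. Its matrix is
$$A=\frac1n\Big(-P_0+\frac2{V-1}P_1\Big), \tag{2}$$
where $P_0$ projects orthogonally on the constant vectors, and $P_1$ on the zero-sum vectors that are constant on each fold. It is admissible, with $\operatorname{tr}A=1/n$.

We have $q=p$ for the hold-out and $q=Vp$ for incomplete $V$-fold. We have $q=n$ for $V$-fold, corrected $V$-fold and leave-$p$-out. In all these cases $\omega=1/q$.

### Brownian approximation

Intervals of indices are sets of consecutive positive integers. For an interval $I$, let
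$$\sigma_I^2=\frac1q\sum_{j\in I}\Big(\theta_j^2+\frac1n\Big).$$
Let $e_L$ be the uniform distance from $s$ to the trigonometric polynomials of degree at most $L$, so that $e_L\to0$. Take integers $0\le a\le k_0\le b$ with $1\le N=b-a\le n$. For the window $J=(a,b]$, define
$$\sigma=\sigma_J,\qquad \mu=\max_{j\in J}\frac{\sigma^2_{\{j\}}}{\sigma^2},\qquad
\varepsilon=\omega\sqrt q+\frac\omega\sigma\sum_{j\in J}|\theta_j|+\min_{L\ge1}\big(e_L+\sqrt{L\mu}\big).$$

**Theorem 1.** *There are numbers $\gamma_j\in[0,\|s\|_\infty]$, depending only on $s$, $D$ and $k_0$, with the following property. For an admissible $A$, define*
$$G(k_0)=0,\qquad G(j)-G(j-1)=2\|s\|^2\|A\|_F^2+4\gamma_j\theta_j^2/q,$$
*and interpolate $\operatorname{crit}$, $F$ and $G$ linearly. If $\varepsilon\le1$, then on an extension of the probability space there is a two-sided Brownian motion $W$ such that*
$$\mathbb E\sup_{k\in[a,b]}\Big|\operatorname{crit}(k)-\operatorname{crit}(k_0)-\big(F(k)-F(k_0)\big)-W(G(k))\Big|\le C\varepsilon^{1/17}\sigma .$$
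*The constant $C$ depends only on $K$ and $\|s\|_\infty$.*

*For the hold-out, $W$ can be taken independent of the training sample, provided $\|A\|_F^2$ is replaced by $2/(mp)$ in $G$ and $C\sigma\sqrt{p/n}$ is added to the bound.*

No monotonicity and no decay rate of $\theta_j$ is assumed. Since $\|A\|_F^2\ge|A\mathbf 1|^2/n=1/(nq)$, the Brownian term has exact order $\sigma$ whenever $\sum_J\theta_j^2=O(N/n)$.

**Corollary 2.** *Assume (M). There is $u>0$ such that the following hold.*

1. *For every admissible criterion with $\omega\le K/q$ and every window with $\sigma\ge1/(Kq)$, we have $\varepsilon=O(\min(q,N,a+1)^{-u})$.*
2. *On Maillard's windows and at his scale, with $V$ and his level $x$ fixed, the expected approximation error for the hold-out and incomplete $V$-fold is $O(\min(p,n/p)^{-u})$ as $\min(p,n/p)\to\infty$.*

Thus the range $n^{2/3+\delta}\le p\le n^{1-\delta}$ is replaced by $p\to\infty$, $p/n\to0$, and part 1 also covers $p\asymp n$ and leave-one-out. All bounds here are in expectation. I do not pursue the tail bound that [12] gives for the conditional error of the hold-out, and I do not claim that the exponent $1/17$ is sharp.

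### The selected model and its risk

> **(S)** There are $\alpha>1$, finitely many distinct points $x_r\in\mathbb R/\mathbb Z$ (at least one) and nonzero $a_r\in\mathbb C$ such that, as $f\to+\infty$,
> $$\check s(f):=\int s(x)e^{-2\pi ifx}dx=f^{-\alpha}\Big(\sum_ra_re^{-2\pi ifx_r}+o(f^{-1/3})\Big).$$

For example, integration by parts gives (S) with $\alpha=2$ for every continuous, piecewise $C^3$ density on the circle whose derivative has a jump. The $x_r$ are then the jump points. The sequence $\theta_j^2$ need not be monotone. Put
$$c=2D^{2\alpha-1}\sum_r|a_r|^2,\qquad k_m=(cm)^{1/(2\alpha)},\qquad \gamma=\frac{\sum_r|a_r|^2s(x_r)}{\sum_r|a_r|^2}.$$

Consider a sequence of admissible criteria, with $K$ fixed, such that
$$m:=1/\operatorname{tr}A\asymp n,\qquad qk_n/n\to\infty,\qquad \omega^2qk_n\to0. \tag{C}$$
The third condition follows from the second if $\omega q$ is at most a power of $\log n$, because $k_n^2/n\to0$ polynomially.

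Let $\hat k$ be the smallest minimiser of $\operatorname{crit}$ on $\{0,\dots,n\}$. The *regret* of the estimator refitted on the whole sample is
$$\operatorname{Reg}=\mathbb E\|\hat s_{\hat k}-s\|^2-\min_k\mathbb E\|\hat s_k-s\|^2 .$$
Let $\tau=\arg\min_{t\in\mathbb R}\{t^2+W(t)\}$, which has Chernoff's distribution, and let $\nu=\mathbb E\tau^2\approx0.2636$ (see [6]).

**Theorem 3.** *Assume (S) and (C). Put*
$$\rho=2\|s\|^2m^2\|A\|_F^2+4\gamma m/q,\qquad \Delta=(\rho k_m^2/\alpha^2)^{1/3}.$$

*(a) $(\hat k-k_m)/\Delta$ converges in law to $\tau$.*

*(b) If $m/n\to1$, then, with $\kappa_n=k_n/\alpha$ and $\Psi(\rho)=(\rho+8\|s\|^2)\rho^{-1/3}$,*
$$n\operatorname{Reg}\sim\frac{\kappa_n}4\Big(1-\frac mn\Big)^2+\nu\,\kappa_n^{1/3}\,\Psi(\rho).$$

**Corollary 4.** *Assume (S), and put $\lambda=4(\|s\|^2+\gamma)$.*

1. *Every CV scheme with $p=o(n)$ has $\rho\sim\lambda n/q-2\|s\|^2$. Corrected $V$-fold has $m=n$ and $\rho=2\|s\|^2\big(1+\frac4{V-1}\big)+4\gamma$.*
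2. *For $V$-fold CV with $V\to\infty$,*
$$n\operatorname{Reg}\sim\frac{\kappa_n}{4V^2}+\nu\kappa_n^{1/3}\Psi(2\|s\|^2+4\gamma).$$
*This is equivalent to the regret of leave-one-out if and only if $V/k_n^{1/3}\to\infty$.*
3. *Among hold-outs with $n/k_n\ll p\ll n$, the regret is asymptotically minimal for $p/n\sim(4\nu/3)^{3/8}(\lambda/\kappa_n)^{1/4}$. For this choice, $n\operatorname{Reg}\sim(4\nu/3)^{3/4}(\lambda\kappa_n)^{1/2}$.*
4. *Among all criteria covered by Theorem 3(b), leave-one-out has asymptotically minimal regret if and only if $\gamma\ge\|s\|^2/2$. If $\gamma=0$, corrected $5$-fold CV has asymptotically minimal regret, and its ratio to the regret of leave-one-out tends to $\frac65\,2^{-1/3}\approx0.952$.*

The density $6x(1-x)$ has $\gamma=0$. So, among unbiased criteria, less variable increments do not always give a smaller risk.

## 3. Moments and covariances

In this section and in the proof of Theorem 1, $C$ depends only on $K$ and $M=\|s\|_\infty$.

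Let $\xi_i=(\psi_j(X_i)-\theta_j)_{j\ge1}$, with covariance matrix $\Sigma$. For a sequence $x$, let $x_I$ agree with $x$ on $I$ and vanish elsewhere. Orthonormality and $|\psi_j|\le\sqrt2$ give
$$0\preceq\Sigma\preceq M\,\mathrm{Id},\qquad|\xi_{ij}|\le2\sqrt2. \tag{3}$$
Write $s_I=\sum_{j\in I}\theta_j\psi_j$ and $\mathcal V(I)=\operatorname{Var}s_I(X_1)=\theta_I^\top\Sigma\theta_I$.

Let $u_i=w_i+1/n$, so that $|u|_1=2$, $|u|^2\le4/q$ and $u_i\le2\omega$. Let $\mathcal P$ be the set of pairs $(B,z)$ such that $B$ is symmetric, $|B_{il}|\le K(u_i+u_l)/n$ and $z\in\{0,w\}$. With $r_i^2=\sum_lB_{il}^2$, such a pair satisfies
$$|B_{il}|\le\frac{C\omega}n,\quad r_i^2\le\frac{C\omega^2}n,\quad \|B\|_F^2\le\frac C{nq},\quad|\operatorname{tr}B|\le\frac Cn,\quad\sum_iB_{ii}^2\le\frac C{n^2q}. \tag{4}$$
Define
$$Q(I)=\sum_{j\in I}\Big(\sum_{i,l}B_{il}\xi_{ij}\xi_{lj}-\operatorname{tr}B-2\theta_j\sum_iz_i\xi_{ij}\Big).$$
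Two members of $\mathcal P$ matter. Expanding the quadratic forms gives
$$\operatorname{crit}(k)=F(k)+Q((0,k])\qquad\text{for }(B,z)=(A,w), \tag{5}$$
$$\|\hat s_k-s\|^2=\sum_{j>k}\theta_j^2+\frac kn+Q((0,k])\qquad\text{for }(B,z)=(\mathbf 1\mathbf 1^\top/n^2,\,0). \tag{6}$$

We use the classical martingale decomposition of a degenerate quadratic form (see [7]). Write $Q=S+R$, where
$$S(I)=\sum_iY_i(I),\qquad Y_i(I)=2\,\xi_{i,I}^\top y_i,\qquad y_i=\sum_{l<i}B_{il}\xi_l-z_i\theta,$$
$$R(I)=\sum_iB_{ii}\sum_{j\in I}(\xi_{ij}^2-1).$$
The $Y_i(I)$ are martingale differences for $\mathcal F_i=\sigma(X_1,\dots,X_i)$. Let $S'$, $Y_i'$, $y_i'$ and $r_i'$ correspond to a second pair $(B',z')\in\mathcal P$. Angle brackets denote predictable covariation.

**Lemma 5.** *For intervals $I,I'\subset J$,*
$$\mathbb E\langle S(I),S'(I')\rangle=2\sum_{i\ne l}B_{il}B'_{il}\sum_{j\in I,\,j'\in I'}\Sigma_{jj'}^2+4z^\top z'\;\theta_I^\top\Sigma\theta_{I'},$$
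$$\operatorname{Var}\langle S(I),S'(I')\rangle\le C\sigma^4(1/N+\omega^2q).$$

*Proof.* Let $H$ be $\Sigma$ with the entries outside $I\times I'$ set to zero. Let $\tilde B,\tilde B'$ be the strictly lower triangular parts of $B,B'$, and let $U=\tilde B^\top\tilde B'$. One quarter of the bracket is
$$\sum_iy_i^\top Hy_i'=\sum_{l,l'}U_{ll'}\xi_l^\top H\xi_{l'}-\sum_l(\tilde B^\top z')_l\,\xi_l^\top H\theta-\sum_l(\tilde B'^\top z)_l\,\theta^\top H\xi_l+z^\top z'\,\theta^\top H\theta .$$
Taking expectations gives the first formula.

By (4), $\|U\|_F\le C/(nq)$ and $\sum_lU_{ll}^2\le\sum_lr_l^2r_l'^2\le C\omega^2/(n^2q)$. The two vectors $\tilde B^\top z'$ and $\tilde B'^\top z$ have squared norm at most $C/(nq^2)$. By (3),
$$\mathbb E(\xi_1^\top H\xi_2)^2\le CN,\qquad|\xi_1^\top H\xi_1|\le CN,\qquad\mathbb E(\xi_1^\top H\theta)^2\le C|\theta_J|^2,$$
and the same bounds hold for $H^\top$. Hence the off-diagonal, diagonal and linear parts have variances at most
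$$\frac{CN}{(nq)^2},\qquad\frac{C\omega^2q\,N^2}{(nq)^2},\qquad\frac{C|\theta_J|^2}{nq^2}.$$
Conclude using $N/(nq)\le\sigma^2$ and $|\theta_J|^2/q\le\sigma^2$. ∎

We need two standard inequalities.

* Rosenthal's inequality for martingales [8, Theorem 2.12]: $\mathbb ES^4\le C(\mathbb E\langle S,S\rangle^2+\sum_i\mathbb EY_i^4)$.
* Móricz's maximal inequality [13]: let $\pi$ be a measure on $I$, and suppose $\mathbb E(\sum_{j\in I'}\zeta_j)^4\le\pi(I')^2$ for all subintervals $I'$. Then $\mathbb E\max_{I'\subset I}(\sum_{j\in I'}\zeta_j)^4\le C\pi(I)^2$.

**Lemma 6.** *For every interval $I$ with $|I|\le n$,*
$$\sum_i\mathbb EY_i(I)^2\le C\sigma_I^2,\qquad\sum_i\mathbb EY_i(I)^4\le C\sigma_I^2\,\omega^2\big(q\sigma_I^2+|\theta_I|_1^2\big), \tag{7}$$
$$\mathbb E\max_{I'\subset I}Q(I')^4\le C\sigma_I^2\big(\sigma_I^2+\omega^2|\theta_I|_1^2\big). \tag{8}$$
*If $\varepsilon\le1$, then also*
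$$\mathbb E\max_{I\subset J}|R(I)|\le C\sqrt\varepsilon\,\sigma. \tag{9}$$

*Proof.* The first bound in (7) follows from Lemma 5, (3) and (4).

For the second, the part of $Y_i$ containing $\theta$ has fourth moment at most $Cw_i^4|\theta_I|_1^2|\theta_I|^2$, and $\sum_iw_i^4\le\omega^2/q$. Given $\xi_i$, the variables $\xi_{i,I}^\top\xi_l$, $l<i$, are independent and centred, bounded by $8|I|$, and of variance at most $8M|I|$. Since $|I|\le n$, the other part of $Y_i$ has fourth moment at most
$$C\Big(r_i^4|I|^2+|I|^3\sum_lB_{il}^4\Big)\le Cr_i^2|I|^2\omega^2/n.$$
The sum of these over $i$ is at most $C\omega^2q\sigma_I^4$. This proves (7).

Lemma 5 with $J=I$ gives $\mathbb E\langle S(I),S(I)\rangle^2\le C\sigma_I^4$. By Rosenthal's inequality and $\omega^2q\le1$,
$$\mathbb ES(I)^4\le C\sigma_I^2(\sigma_I^2+\omega^2|\theta_I|_1^2).$$
Móricz's inequality with $\pi(I')=C(\sigma_{I'}^2+\sigma_I\omega|\theta_{I'}|_1)$ then gives (8) with $S$ in place of $Q$.

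Now consider $R$. Since $\psi_j^2-1=\pm\cos(4\pi\lceil j/D\rceil x)$, the function
$$\sum_{j\in I}\big((\psi_j-\theta_j)^2-1\big)=\sum_{j\in I}(\psi_j^2-1)-2s_I+|\theta_I|^2$$
has squared $L^2$ norm at most $C|I|$. It is also bounded by $C|I|$. Therefore
$$\mathbb E(R(I)-\mathbb ER(I))^4\le C\Big(\sum_iB_{ii}^2\Big)^2|I|^3\le C\sigma_I^4/n.$$
By Móricz's inequality, the same bound holds for the maximum over subintervals.

Finally, $\mathbb ER(I)=\operatorname{tr}B\sum_{j\in I}(\Sigma_{jj}-1)$, where $\Sigma_{jj}-1=\int s(\psi_j^2-1)-\theta_j^2$. Bessel's inequality gives $\sum_j(\Sigma_{jj}-1)^2\le C$ and $\sum_{j>2L}(\Sigma_{jj}-1)^2\le Ce_L^2$. Hence
$$|\mathbb ER(I)|\le\frac Cn\min\big(\sqrt{|I|},\ \sqrt L+e_L\sqrt{|I|}\big).$$
Both (8) and (9) follow, because $\sqrt{|I|}/n\le\sigma_I$, $1/N\le\mu$ and $n^{-1/2}\le\omega\sqrt q\le\varepsilon$. ∎

**Lemma 7.** *Suppose $\varepsilon\le1$. For all intervals $I,I'\subset J$,*
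$$\Big\|\langle S(I),S'(I')\rangle-2\|s\|^2\operatorname{tr}(BB')\,|I\cap I'|-4z^\top z'\,\mathcal V(I\cap I')\Big\|_{L^2(\mathbb P)}\le C\varepsilon\sigma^2. \tag{10}$$
*Moreover, there are $\gamma_j\in[0,M]$, depending only on $s,D,k_0$, such that for all intervals $I\subset J$,*
$$\Big|\mathcal V(I)-\sum_{j\in I}\gamma_j\theta_j^2\Big|\le C\varepsilon q\sigma^2. \tag{11}$$

*Proof.* Take $L$ attaining the minimum in $\varepsilon$. Then $e_L\le\varepsilon$ and $L/N\le L\mu\le\varepsilon^2$. Let $g$ be a best uniform approximant of $s$ of degree at most $L$, chosen even if $D=1$. Put
$$\Sigma^g_{jj'}=\int g\psi_j\psi_{j'}-\int g\psi_j\int g\psi_{j'}.$$
Then $\|\Sigma-\Sigma^g\|_{\rm op}\le Ce_L$ and $\|\Sigma^g\|_{\rm op}\le C$. Also $\Sigma^g_{jj'}=0$ when $|j-j'|>3L$.

If $I$ and $I'$ are disjoint, at most $3L$ indices of each contribute to $\theta_I^\top\Sigma^g\theta_{I'}$. Splitting general $I$ and $I'$ into at most three intervals each, we get
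$$|\theta_I^\top\Sigma\theta_{I'}-\mathcal V(I\cap I')|\le C\big(e_L|\theta_J|^2+L\max_J\theta_j^2\big)\le C\varepsilon q\sigma^2. \tag{12}$$

Next, replacing $\Sigma$ by $\Sigma^g$ changes $\sum_{I\times I'}\Sigma_{jj'}^2$ by at most $Ce_LN$. Every row of $\Sigma^g$ has norm at most $C$. For $j>3L$, row $j$ is the coefficient sequence of the mean-zero function $g\psi_j$. Its squared norm is $\|g\psi_j\|^2=\|g\|^2$, because $g^2$ has degree less than $2\lceil j/D\rceil$. For all but $O(L)$ indices $j$, the band $[j-3L,j+3L]$ is either contained in $I'$ or disjoint from it. Since $|\|g\|^2-\|s\|^2|\le Ce_L$, we obtain
$$\Big|\sum_{I\times I'}\Sigma_{jj'}^2-\|s\|^2|I\cap I'|\Big|\le C(L+e_LN)\le C\varepsilon N.$$
Insert this and (12) in Lemma 5. By (4), adding the diagonal terms $B_{ii}B'_{ii}$ costs at most $C\sigma^2/n$. This proves (10).

For (11), write $\mathcal V_k=\mathcal V((k_0,k])$ for $k\ge k_0$. Let $h_{k_0}=0$, and let $h_k$ be the point of $[h_{k-1},h_{k-1}+M\theta_k^2]$ nearest to $\mathcal V_k$. Define $\gamma_k\in[0,M]$ by $h_k-h_{k-1}=\gamma_k\theta_k^2$. By (12), $\mathcal V$ is additive on adjacent subintervals of $J$, up to an error $\delta=C\varepsilon q\sigma^2$. Let $k_0<k\le b$.

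* If $h_k>\mathcal V_k$, let $l<k$ be the last index with $h_l\le\mathcal V_l$. Then $h_k=h_l\le\mathcal V_l\le\mathcal V_k+\delta$.
* If $h_k<\mathcal V_k$, let $l<k$ be the last index with $h_l\ge\mathcal V_l$. Then $h_k=h_l+M|\theta_{(l,k]}|^2\ge\mathcal V_l+\mathcal V((l,k])\ge\mathcal V_k-\delta$.

So $|h_k-\mathcal V_k|\le\delta$. Use the mirror construction to the left of $k_0$. Approximate additivity then gives (11). ∎

## 4. Proofs of Theorem 1 and Corollary 2

The next lemma is a martingale coupling of Lindeberg–Yurinskii type; compare [4]. We prove the version we need.

**Lemma 8.** *Let $S=\sum_{i\le n}Y_i$ be a sum of martingale differences in $\mathbb R^d$, for a filtration whose initial field $\mathcal F_0$ is generated by a random vector. Let $\Gamma_i=\sum_{l\le i}\mathbb E[Y_lY_l^\top|\mathcal F_{l-1}]$, and let $\Gamma\succeq0$ be deterministic. Suppose that, for some $\kappa>0$,*
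$$\mathbb E|S|^2+\operatorname{tr}\Gamma\le C_0,\qquad\sum_i\mathbb E|Y_i|^3+\big(\mathbb E\|\Gamma_n-\Gamma\|_{\rm op}^2\big)^{1/2}\le\kappa.$$
*Then, on an extension, there is $\mathcal Z\sim\mathcal N(0,\Gamma)$, independent of $\mathcal F_0$, with $\mathbb E|S-\mathcal Z|\le C(d\kappa)^{1/3}$. Here $C$ depends only on $C_0$.*

*Proof.* We may assume $d\kappa\le1$. Put $\delta=(\kappa^2/d)^{1/3}$, so that $\sqrt{d\delta}=\kappa/\delta=(d\kappa)^{1/3}$.

Let $Y_i^*=Y_i\mathbf 1\{\Gamma_i\preceq\Gamma+\delta\,\mathrm{Id}\}$. The indicator is predictable and non-increasing in $i$. Let $S_i^*$ and $\Gamma_i^*$ be the corresponding partial sums and brackets. Then $H_i=\Gamma+2\delta\,\mathrm{Id}-\Gamma_i^*$ is predictable and satisfies $H_i\succeq\delta\,\mathrm{Id}$.

For a 1-Lipschitz function $h$, let $h_i$ be its convolution with $\mathcal N(0,H_i)$. The third directional derivatives of $h_i$ are bounded by $C/\delta$. Moreover, $h_{i-1}$ is the convolution of $h_i$ with a centred Gaussian law whose covariance is the conditional covariance of $Y_i^*$. The third absolute moment of that law is at most $C\,\mathbb E[|Y_i|^3|\mathcal F_{i-1}]$. Taylor's formula at $S_{i-1}^*$ therefore gives
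$$\big|\mathbb E[h_i(S_i^*)-h_{i-1}(S_{i-1}^*)\mid\mathcal F_{i-1}]\big|\le C\delta^{-1}\,\mathbb E[|Y_i|^3\mid\mathcal F_{i-1}].$$

Let $\tilde S=S_n^*+H_n^{1/2}\zeta$, with $\zeta$ an independent standard Gaussian vector. Sum over $i$ and use Kantorovich duality. The Wasserstein-1 distance from the conditional law of $\tilde S$ given $\mathcal F_0$ to $\mathcal N(0,\Gamma+2\delta\,\mathrm{Id})$ then has expectation at most $C\kappa/\delta$. The latter law is within $\sqrt{2d\delta}$ of $\mathcal N(0,\Gamma)$.

On the event $\{\|\Gamma_n-\Gamma\|_{\rm op}\le\delta\}$, we have $S_n^*=S$ and $H_n\preceq3\delta\,\mathrm{Id}$. The complement has probability at most $\kappa^2/\delta^2$, and $\mathbb E|S-\tilde S|^2\le C$. Hence $\mathbb E|S-\tilde S|\le\sqrt{3d\delta}+C\kappa/\delta$.

So the expected distance from the conditional law of $S$ to $\mathcal N(0,\Gamma)$ is at most $C(d\kappa)^{1/3}$. Choose optimal couplings measurably in the conditioning variable [14, Corollary 5.22]. The resulting $\mathcal Z$ has conditional law $\mathcal N(0,\Gamma)$, so it is independent of $\mathcal F_0$. ∎

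**Proof of Theorem 1.** We argue for any pair $(B,w)\in\mathcal P$, with $B$ in place of $A$ in the definition of $G$. By (5), the case $B=A$ is the first assertion.

Let $d=\varepsilon^{-4/17}\ge1$. Since $\mu\le\varepsilon^2\le1/d$, we can cut $J$ into at most $d+2$ intervals $I_r$ with $\sigma_{I_r}^2\le2\sigma^2/d$, in such a way that $k_0$ is an endpoint. Apply Lemma 8 to the vector $(S(I_r)/\sigma)_r$. Take $\Gamma$ diagonal, with entries the increments of $G/\sigma^2$ over the $I_r$.

By (10) and (11), each entry of $\Gamma_n-\Gamma$ has $L^2$ norm at most $C\varepsilon$. By (7) and Cauchy–Schwarz,
$$\sum_i\mathbb E|Y_i(I_r)|^3\le C\varepsilon\sigma\,\sigma_{I_r}^2.$$
The third moments of the normalised vector increments therefore sum to at most $C\sqrt d\,\varepsilon$. So Lemma 8 applies with $\kappa=Cd\varepsilon$.

Using independent Brownian bridges, construct $W$ so that the increment of $W\circ G$ over $I_r$ is $\sigma\mathcal Z_r$. A partial sum is at most $\sqrt{d+2}$ times the Euclidean norm. By (9), the maximal error at the endpoints of the blocks therefore has expectation at most
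$$C\sigma\big(\sqrt d\,(d^2\varepsilon)^{1/3}+\sqrt\varepsilon\big)\le C\sigma\varepsilon^{1/17}.$$

Inside the blocks, (8) and $\omega|\theta_J|_1\le\sigma$ give
$$\sum_r\mathbb E\max_{I\subset I_r}Q(I)^4\le C\sigma^4/d.$$
The increment of $G$ over $I_r$ is at most $C\sigma_{I_r}^2$, so the oscillations of $W\circ G$ satisfy the same bound. The two oscillations add at most $C\sigma d^{-1/4}=C\sigma\varepsilon^{1/17}$. This proves the first assertion.

For the hold-out, number the training points first and take $B=A-tt^\top$, so that $\|B\|_F^2=2/(mp)$. Then $Y_i=0$ for $i\le m$. We may therefore use Lemma 8 with $\mathcal F_0$ generated by the training sample, and $W$ is independent of that sample.

It remains to bound $Q$ for the omitted pair $(tt^\top,0)$. Admissibility gives $m^{-2}\le Kn^{-2}$, so this pair belongs to the class $\mathcal P$ built from uniform weights. For those weights, $\sigma^2$ becomes $\sigma^2p/n$ and $\omega$ is multiplied by $p/n$. Hence (8) bounds the expected maximum by $C\sigma\sqrt{p/n}$. ∎

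**Proof of Corollary 2.** Constants may now depend on those in (M). Cauchy–Schwarz on dyadic blocks gives $\sum_{j>k}|\theta_j|\le C(k+1)^{-1/2}$, and so $e_L\le CL^{-1/2}$. Taking $L=\lceil\mu^{-1/2}\rceil$, we get
$$\varepsilon\le C\big(q^{-1/2}+(a+1)^{-1/2}+\mu^{1/4}\big).$$
By (M), the first $\min(N,\lfloor(a+1)^{\delta_3}\rfloor)$ values of $\theta_j^2$ in $J$ are at least $c_3\max_J\theta_j^2$. Thus $\mu\le C/\min(N,(a+1)^{\delta_3})$, which proves part 1.

For part 2 we may take $x\ge1$. Let $\Delta_M$ and $\mathfrak e_M=(\Delta_M/(mp))^{1/2}$ be Maillard's horizontal and vertical scales, and let $k_0$ be his centre, which minimises $F$. By (M),
$$\operatorname{or}(m):=\sum_{j>k_0}\theta_j^2+k_0/m=O(m^{-2/3}).$$
Lemmas 3.1, 3.2 and 7.1 of [12] use only monotonicity. For his window they give
$$N\asymp\Delta_M,\qquad|\theta_J|^2\lesssim\Delta_M/m,\qquad m/p\lesssim\Delta_M\lesssim m\operatorname{or}(m)+m/p.$$
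Since $q=Vp$, it follows that $\sigma\asymp\mathfrak e_M\gtrsim1/q$ and $N\gtrsim n/p$. Also $N\le n$ for large $p$. Finally $\sum_{j>a}\theta_j^2\lesssim p^{-2/3}$, so the lower bound in (M) gives $a\gtrsim p^{2/(3\delta_2)}$. Apply part 1 and Theorem 1, decreasing $u$. ∎

## 5. Proof of Theorem 3

The argument follows the usual pattern of cube-root asymptotics [11]: localisation, then convergence of the local process. Constants may now depend on $s$, $K$ and the bounds on $m/n$, and $n$ is large. Put
$$\beta=2\alpha,\qquad k_0=\lfloor k_m\rfloor,\qquad\mathfrak e=\frac{\alpha\Delta^2}{mk_m}=\frac{\sqrt{\rho\Delta}}m.$$
Since $\|A\|_F^2\asymp1/(nq)$, we have $\rho\asymp n/q$. By (C),
$$k_m^{2/3}\lesssim\Delta=o(k_m),\qquad\mathfrak e^2\asymp\frac\Delta{nq},\qquad\mathfrak e\gtrsim\frac{k_m^{1/3}}n,\qquad q\mathfrak e\asymp\frac{k_m}\Delta\to\infty. \tag{13}$$

Let $F_m(k)=\sum_{j=1}^k(1/m-\theta_j^2)$ and $\Phi(k)=F_m(k)-F_m(k_0)$. Let $Z(k)$ and $Z'(k)$ denote $Q((0,k])-Q((0,k_0])$ for the pairs in (5) and (6) respectively. Thus
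$$\operatorname{crit}(k)-\operatorname{crit}(k_0)=\Phi(k)+Z(k).$$

### Step 1: the drift

The $\theta_j^2$ with frequency $f$ sum to $2|\check s(f)|^2$. In particular $\theta_j^2\le Cj^{-\beta}$. Expand the square in (S) and apply Abel summation to the terms with $r\ne r'$. This gives, as $k\to\infty$ and uniformly in $k'>k$,
$$\sum_{k<j\le k'}\theta_j^2=(1+o(k^{-1/3}))\int_k^{k'}cx^{-\beta}dx+O(k^{-\beta}). \tag{14}$$

Let $l=|k-k_0|$ and $I_k=(k\wedge k_0,\,k\vee k_0]$. Uniformly in $k\ge k_m/2$,
$$\Phi(k)=\frac1m\int_{k_m}^k\big(1-(k_m/x)^\beta\big)dx+o(k_m^{-1/3})\frac ln+O\Big(\frac1n\Big).$$
Using $lk_m^{-1/3}\le l^2/k_m+k_m^{1/3}$, we deduce
$$\Phi(k)=(1+o(1))\frac{\alpha l^2}{mk_m}+o\Big(\frac{k_m^{1/3}}n\Big)\qquad\text{if }l=o(k_m), \tag{15}$$
$$\Phi(k)\ge\frac1{Cn}\min\Big(\frac{l^2}{k_m},\,l\Big)-o\Big(\frac{k_m^{1/3}}n\Big)\qquad\text{if }k\ge k_m/2. \tag{16}$$

We claim that, uniformly in $k\ge0$,
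$$\Phi(k)\ge-o(k_m^{1/3}/n)\qquad\text{and}\qquad\frac l\Delta\lesssim\frac{\sigma_{I_k}^2}{\mathfrak e^2}\lesssim1+\frac{\Phi(k)}{\mathfrak e}. \tag{17}$$
The bound on $l/\Delta$ follows from $\sigma_{I_k}^2\ge l/(nq)$ and (13). For the other two bounds there are two cases.

If $k\ge k_m/2$, then $\sigma_{I_k}^2\lesssim l/(nq)\asymp\mathfrak e^2l/\Delta$. When $l\ge\Delta$, the main term of (16) is at least a constant times $\mathfrak e\,l/\Delta$. So (16) gives the claim.

If $k<k_m/2$, then (14) gives
$$|\theta_{I_k}|^2\ge\Big(\frac{2^{\beta-1}-1}{\beta-1}+o(1)\Big)\frac{k_m}m.$$
The constant exceeds $1$ because $\beta>2$, and $l\le k_m$. Hence $\Phi(k)=|\theta_{I_k}|^2-l/m\gtrsim q\sigma_{I_k}^2$. The claim follows because $q\mathfrak e\to\infty$.

### Step 2: localisation and uniform integrability

By Cauchy–Schwarz and (C), uniformly over intervals $I$,
$$\omega^2|\theta_I|_1^2\le\omega^2q\,\sigma_I^2\sum_{j\ge1}\min(1,n\theta_j^2)\le C\omega^2qk_n\,\sigma_I^2=o(\sigma_I^2). \tag{18}$$
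For $x=1,2,4,\dots$, let $\mathcal K_x=\{k\le n:\Phi(k)\le2x\mathfrak e\}$. Apply (17) to the two extreme points of $\mathcal K_x$, and then use (8) and (18). This gives
$$\mathbb E\max_{k\in\mathcal K_x}\big(Z(k)^4+Z'(k)^4\big)\le Cx^2\mathfrak e^4. \tag{19}$$

On the event $E_x=\{x\mathfrak e<\Phi(\hat k)\le2x\mathfrak e\}$, the inequality $\operatorname{crit}(\hat k)\le\operatorname{crit}(k_0)$ forces $|Z(\hat k)|\ge x\mathfrak e$. Hence $\mathbb P(E_x)\le Cx^{-2}$. By Hölder's inequality,
$$\mathbb E\big[|Z'(\hat k)/\mathfrak e|^{3/2}\mathbf 1_{E_x}\big]\le C(x^2)^{3/8}(x^{-2})^{5/8}=Cx^{-1/2}.$$
Sum over $x$, use (19) with $x=1$ on the remaining event $\{\Phi(\hat k)\le\mathfrak e\}$, and recall (17). We find that
$$\frac{\hat k-k_0}\Delta,\qquad\frac{\Phi(\hat k)}{\mathfrak e},\qquad\frac{Z'(\hat k)}{\mathfrak e}\qquad\text{are bounded in }L^{3/2}(\mathbb P). \tag{20}$$

### Step 3: the joint limit of the criterion and the loss

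Fix $t_0>0$ and let $J$ be the set of integers in $(k_0-t_0\Delta,\,k_0+t_0\Delta]$. Then $\sigma\asymp\mathfrak e$ and $\mu=O(1/\Delta)$. By (C) and (18), $\varepsilon\to0$.

For an interval $I\subset J$ with $|I|\asymp\Delta$, we claim that
$$\mathcal V(I)=(\gamma+o(1))\,|I|/m. \tag{21}$$
Let $\Lambda$ be the set of frequencies occurring in $I$, so that $|\Lambda|\sim|I|/D$. By (S), $s_I$ equals $2\operatorname{Re}h$ up to an error of $L^2$ norm $o(\sqrt{|I|/m})$, where
$$h(x)=(k_m/D)^{-\alpha}\sum_ra_r\sum_{f\in\Lambda}e^{2\pi if(x-x_r)}.$$
The functions $h$ and $h^2$ contain only frequencies tending to $+\infty$. Since $e_L\to0$, we get $\int sh=o(\|h\|)$ and $\int sh^2=o(\|h\|^2)$. Thus $\mathcal V(I)=2\int s|h|^2+o(|I|/m)$.

The function $|\Lambda|^{-1}|\sum_{f\in\Lambda}e^{2\pi if(x-x_r)}|^2$ is a Fejér kernel, whose unit mass concentrates at $x_r$. The $x_r$ are distinct, so the cross terms in $|h|^2$ are negligible by Cauchy–Schwarz. Therefore
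$$2\int s|h|^2=2(k_m/D)^{-\beta}|\Lambda|\Big(\sum_r|a_r|^2s(x_r)+o(1)\Big).$$
This is (21), because $ck_m^{-\beta}=1/m$.

The matrix $B'=\mathbf 1\mathbf 1^\top/n^2$ of the loss satisfies
$$\operatorname{tr}(B'^2)=n^{-2},\qquad\operatorname{tr}(AB')=-n^{-2}.$$
Put $\eta_n=2\|s\|^2m^2/(n^2\rho)$. It lies in $[0,1]$ because $\|A\|_F^2\ge n^{-2}$. It suffices to prove the theorem along subsequences on which $\eta_n\to\eta$.

By (7), (9), (10), (21) and Lemma 8, the finite-dimensional laws of
$$t\mapsto\mathfrak e^{-1}\big(Z(k_0+t\Delta),\,Z'(k_0+t\Delta)\big),$$
linearly interpolated, converge. The limit is a two-sided planar Brownian motion with covariance matrix $\begin{pmatrix}1&-\eta\\-\eta&\eta\end{pmatrix}$ per unit time. We write it as $(W,W')$, where
$$W'=-\eta W+\sqrt{\eta(1-\eta)}\,W''$$
and $W,W''$ are independent standard two-sided Brownian motions.

For tightness, cut $J$ into blocks of length about $\delta\Delta$. By (8) and (18), the fourth moments of the oscillations over these blocks sum to at most $C\delta\mathfrak e^4$. The convergence therefore holds locally uniformly.

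By (15), $\Phi(k_0+t\Delta)/\mathfrak e\to t^2$ locally uniformly. The process $t^2+W(t)$ has an almost surely unique minimiser $\tau$ [11], and $(\hat k-k_0)/\Delta$ is tight by (20). Any limit of $(\hat k-k_0)/\Delta$, taken jointly with the processes, minimises $t^2+W(t)$. Hence the three variables in (20) converge jointly in law to $(\tau,\tau^2,W'(\tau))$. This proves (a). By (20), their expectations converge too.

### Step 4: the regret

By symmetry, $\mathbb E\tau=0$. We also need the known identity $\mathbb EW(\tau)=-4\nu$ (compare [10]), which has a short proof. Let $\phi(y)=\mathbb E\min_t\{yt^2+W(t)\}$ for $y>0$. Brownian scaling gives $\phi(y)=y^{-1/3}\phi(1)$. Evaluating at $t=\tau$ gives $\phi(y)\le\phi(1)+(y-1)\nu$, with equality at $y=1$. So $\nu=\phi'(1)=-\phi(1)/3$, and $\mathbb EW(\tau)=\phi(1)-\nu=-4\nu$.

Since $W''$ is independent of $\tau$, we get $\mathbb EW'(\tau)=4\eta\nu$. Step 3 now yields
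$$\mathbb E(\hat k-k_0)=o(\Delta),\qquad\mathbb E[\Phi(\hat k)+Z'(\hat k)]=\nu\mathfrak e\,(1+4\eta_n+o(1)). \tag{22}$$

Under (S), $\sum_j|\Sigma_{jj}-1|<\infty$. So the last term in (6) has expectation $O(1/n)$, uniformly in deterministic $k$. Since $F_n(k)=F_m(k)+k(1/n-1/m)$, equation (6) gives
$$\operatorname{Reg}=\big[F_n(k_0)-\min F_n\big]+\mathbb E[\Phi(\hat k)+Z'(\hat k)]+\Big(\frac1n-\frac1m\Big)\mathbb E(\hat k-k_0)+O\Big(\frac1n\Big).$$

Let $y=1-m/n\to0$, so that $k_n-k_m=(1+o(1))k_ny/(2\alpha)$. We estimate the four terms.

* By (15) and (17) with $n$ in place of $m$, the first term is $(1+o(1))\,k_ny^2/(4\alpha n)+o(\mathfrak e)$.
* The second is given by (22), where $n\mathfrak e\sim\kappa_n^{1/3}\rho^{2/3}$ and $4\eta_n\sim8\|s\|^2/\rho$.
* The third is $o(|y|\Delta/n)=o(k_ny^2/n+\mathfrak e)$.
* The fourth is $o(\mathfrak e)$ by (13).

Adding them proves (b). ∎

The term $8\|s\|^2$ in $\Psi$ comes from the negative covariance of $Z$ and $Z'$: the criterion tends to be low where the loss is high. A less noisy criterion locates the optimum more accurately, but it is also more strongly anticorrelated with the loss. This is why $\Psi$ is not monotone. A similar negative correlation is known for kernel bandwidths [9].

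## 6. Proof of Corollary 4

**Part 1.** Substituting $t=(\mathbf 1-pv)/m$ in (1) gives
$$A=\frac{n^2}{m^2}A_0+\Big(\frac{n^2}{m^2}-1\Big)\operatorname{avg}(vv^\top),\qquad A_0=\frac{\mathbf 1\mathbf 1^\top}{n^2}-\frac{\mathbf 1w^\top+w\mathbf 1^\top}n.$$
A direct computation gives $\|A_0\|_F^2=(2n/q-1)/n^2\ge1/(nq)$. Any two validation vectors satisfy $0\le v^\top v'\le1/p$, so
$$\|\operatorname{avg}(vv^\top)\|_F^2=\operatorname{avg}(v^\top v')^2\le\frac{|w|^2}p=\frac1{pq}.$$
The second term of $A$ therefore has squared norm $O(p/(n^2q))=o(1/(nq))$. Hence $m^2\|A\|_F^2\sim2n/q-1$, which gives the first formula. For the matrix (2), $P_1$ has rank $V-1$ and $P_0P_1=0$, so $n^2\|A\|_F^2=1+4/(V-1)$.

**Part 2.** Apply part 1 and Theorem 3(b) with $q=n$ and $1-m/n=1/V$. Leave-one-out is the case $V=n$.

**Part 3.** With $y=p/n$, we have $\rho\sim\lambda/y\to\infty$. So
$$n\operatorname{Reg}\sim\kappa_ny^2/4+\nu\kappa_n^{1/3}(\lambda/y)^{2/3}.$$
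The right side is minimal when $y^{8/3}=(4\nu/3)(\lambda/\kappa_n)^{2/3}$, and it then equals $\kappa_ny^2$. This $y$ lies in the allowed range.

**Part 4.** Since $\|A\|_F^2\ge1/(nq)$ and $q\le n$, every criterion in Theorem 3(b) satisfies
$$\liminf\rho\ge\rho_0:=2\|s\|^2+4\gamma,$$
and leave-one-out has $\rho\to\rho_0$. The function $\Psi$ is strictly decreasing on $(0,4\|s\|^2]$ and strictly increasing afterwards.

If $\gamma\ge\|s\|^2/2$, then $\rho_0\ge4\|s\|^2$, so leave-one-out is optimal. Otherwise, corrected $V$-fold with a large fixed $V$ has $m=n$ and $\rho_0<\rho\le4\|s\|^2$, so it is strictly better. If $\gamma=0$, the choice $V=5$ gives exactly $\rho=4\|s\|^2$, the global minimiser of $\Psi$. The limiting ratio of regrets is then $\Psi(4\|s\|^2)/\Psi(2\|s\|^2)=\frac65\,2^{-1/3}$. ∎

## References

1. S. Arlot. V-fold cross-validation improved: V-fold penalization. arXiv:0802.0566, 2008.
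2. S. Arlot and M. Lerasle. Choice of V for V-fold cross-validation in least-squares density estimation. *J. Mach. Learn. Res.* 17, 2016.
3. P. Burman. A comparative study of ordinary cross-validation, v-fold cross-validation and the repeated learning-testing methods. *Biometrika* 76, 1989.
4. M. Cattaneo, R. Masini and W. Underwood. Yurinskii's coupling for martingales. *Ann. Statist.* 53, 2025.
5. A. Celisse. Optimal cross-validation in density estimation with the $L^2$-loss. *Ann. Statist.* 42, 2014.
6. P. Groeneboom and J. Wellner. Computing Chernoff's distribution. *J. Comput. Graph. Statist.* 10, 2001.
7. P. Hall. Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* 14, 1984.
8. P. Hall and C. Heyde. *Martingale Limit Theory and Its Application.* Academic Press, 1980.
9. P. Hall and J. S. Marron. Extent to which least-squares cross-validation minimises integrated square error in nonparametric density estimation. *Probab. Theory Related Fields* 74, 1987.
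10. S. Janson. Moments of the location of the maximum of Brownian motion with parabolic drift. *Electron. Commun. Probab.* 18, 2013.
11. J. Kim and D. Pollard. Cube root asymptotics. *Ann. Statist.* 18, 1990.
12. G. Maillard. Local asymptotics of cross-validation in least-squares density estimation. arXiv:2106.09962, 2021.
13. F. Móricz. Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete* 35, 1976.
14. C. Villani. *Optimal Transport: Old and New.* Springer, 2009.
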